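\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
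\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Threefolds of general type with $\mathfrak{sl}_2$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"oer and Tziolas proved that a smooth surface of general type carries no faithful $\liesl_2$-triple of global vector fields. In every odd characteristic, we show that smooth $n$-folds of general type with such a triple exist if and only if $n\geq 3$. The examples come from a non-isotrivial smooth family of canonically polarized surfaces over the projective line, which we construct in all positive characteristics from a surface whose cotangent sheaf is a sum of two copies of one ample invertible sheaf. We also extend the non-existence theorem to the Lie algebras of all simple algebraic groups, with mild restrictions on the characteristic, and prove that every infinitesimal group scheme is the connected automorphism group scheme of a smooth canonically polarized variety.
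\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper determines in which dimensions a smooth variety of general type in odd characteristic can have $\liesl_2$ among its infinitesimal symmetries.

Let $k$ be an algebraically closed field of characteristic $p>0$, and $X$ a smooth proper variety of general type. By a theorem of Martin-Deschamps and Lewin-M\'en\'egaux \cite{ML}, the group scheme $\Aut_{X/k}$ is finite. It need not be reduced, and its Lie algebra $H^0(X,\Theta_{X/k})$ may be non-zero as soon as $\dim(X)\geq 2$. For surfaces, Schr\"oer and Tziolas \cite{ST23} reduced the possibilities for this restricted Lie algebra to $k^n$, $k^n\rtimes\mathfrak{gl}_1(k)$ and $\liesl_2(k)$. An embedding of $\liesl_2(k)$ is the same as a faithful action of the Frobenius kernel $\SL_2[F]$, and is called a \emph{faithful $\liesl_2$-triple}. The main theorem of their sequel (\cite{ST26}, Theorem 4.1) states that \emph{smooth surfaces of general type have no faithful $\liesl_2$-triple}. The same paper produces many such triples on surfaces with rational double points.

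One would like to know whether smoothness is an obstruction in higher dimensions as well. The answer is as follows:

\begin{maintheorem}
(See Thm.\ \ref{thm:threefolds} and Cor.\ \ref{cor:dimensions})
Suppose $p\geq 3$. Smooth proper $n$-folds of general type with a faithful $\liesl_2$-triple exist if and only if $n\geq 3$. More precisely, for all $p>0$, $n\geq 3$ and $m\geq 1$ there is a smooth projective $n$-fold $X$ with $\omega_X$ ample and $\Aut^0_{X/k}=\PGL_2[F^m]$.
\end{maintheorem}

The ``only if'' part, which is the theorem of Schr\"oer and Tziolas, is the first case of a general bound. For a simple algebraic group $H$ of adjoint type, write $r(H)$ for the smallest dimension of a flag variety $H/P$ with $P\neq H$. For example, $r(\PGL_n)=n-1$.

\begin{maintheorem}
(See Thm.\ \ref{thm:bound})
Assume $p\nmid 2n$ if $H=\PGL_n$, and $p\geq 7$ otherwise. If $H[F]$ acts non-trivially on a smooth proper variety $X$ of Kodaira dimension $\geq 0$, then $\dim(X)\geq r(H)+2$. In particular, for $p\nmid 2n$ no smooth $n$-fold of general type contains $\liesl_n(k)$ in its restricted Lie algebra of vector fields.
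\end{maintheorem}

The proof adapts the strategy of \cite{ST26}. The \emph{inertia map}, which records the stabilizers, becomes a smooth family of curves over a flag variety. This is incompatible with Szpiro's theorem \cite{Szpiro} that smooth families of curves of genus $g\geq 2$ over $\PP^1$ are constant.

The examples rest on the failure of Szpiro's theorem in relative dimension two:

\begin{maintheorem}
(See Thm.\ \ref{thm:surface} and Thm.\ \ref{thm:pencil})
In every characteristic $p>0$ there is a smooth projective surface $S$ with $\Omega^1_{S/k}\simeq\shL\oplus\shL$ for an ample invertible sheaf $\shL$. Moreover, there is a smooth projective family of surfaces $Y\ra\PP^1$ with $\omega_{Y/\PP^1}$ ample whose Kodaira--Spencer map is injective at every point.
\end{maintheorem}

Over the complex numbers such families are excluded by work of Migliorini \cite{Migliorini} and Kov\'acs \cite{Kovacs}. In positive characteristic, Moret-Bailly \cite{MB} found non-isotrivial pencils of abelian surfaces, and R\"ossler and Schr\"oer \cite{RS} studied their analogues over projective spaces. Baudin, Patakfalvi and Zhang \cite{BPZ} recently proved isotriviality criteria for families with trivial canonical class, and their Remark 1.3 summarizes what is known. We are not aware of an earlier example with canonically polarized fibers.

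We borrow Moret-Bailly's idea of dividing a fixed surface by a pencil of foliations. The difficulty is to find a surface of general type on which all members of such a pencil are non-singular. Our $S$ is a tame covering of the self-product of a Hermitian curve, branched along the graph of Frobenius and its transpose. Once the family exists, Frobenius base-change creates the group action, exactly as in \cite{ST26}, Section 5, but now without creating singularities.

Brion and Schr\"oer \cite{BS} realized every connected algebraic group as some $\Aut^0_{X/k}$, and Florence \cite{Florence} realized every linear algebraic group as the automorphism group scheme of a blowing-up of projective space. Combining Florence's theorem with our family, we find that varieties of general type obey no restriction beyond finiteness:

\begin{maintheorem}
(See Cor.\ \ref{cor:realization})
Every finite group scheme $G$ acts faithfully on some smooth projective variety $X$ with $\omega_X$ ample and $\Aut^0_{X/k}=G^0$. In particular, every finite-dimensional restricted Lie algebra is the algebra of global vector fields on such a variety.
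\end{maintheorem}

Two points remain open. For $p=2$ the group schemes $\SL_2[F]$ and $\PGL_2[F]$ differ. We obtain faithful actions of the latter for all $n\geq 3$, but of the former only for $n\geq 12$, and we do not decide the range $3\leq n\leq 11$. For $H\neq\PGL_2$ as above, we only locate the smallest possible dimension between $r(H)+2$ and $4r(H)+4$.

\medskip
\emph{Plan of the paper:} Section \ref{sec:generalities} collects three auxiliary facts, and Section \ref{sec:inertia} proves the lower bound. In Section \ref{sec:frames} we introduce Tango frames and the smooth families attached to them. The surface $S$ is constructed in Section \ref{sec:hermitian}, and the threefolds in Section \ref{sec:threefolds}. Section \ref{sec:finite} treats arbitrary finite group schemes.

\section{Generalities}
\label{sec:generalities}

Throughout, the ground field $k$ is algebraically closed of characteristic $p>0$, and varieties are integral. We write $\Theta$ for tangent sheaves, $F$ for relative Frobenius maps, and $G[F^m]$ for iterated Frobenius kernels. Actions of $G[F]$ on $X$ correspond to homomorphisms $\Lie(G)\ra H^0(X,\Theta_{X/k})$ of restricted Lie algebras (\cite{DG}, Chapter II, \S7). For odd $p$ we have $\SL_2[F]=\PGL_2[F]$.

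If $f:X\ra Z$ is a morphism of proper varieties with $f_*\O_X=\O_Z$, then \emph{Blanchard's Lemma} provides a unique homomorphism $f_*:\Aut^0_{X/k}\ra\Aut^0_{Z/k}$ for which $f$ is equivariant (\cite{Brion}, Theorem 7.2.1).

\begin{lemma}
\label{lem:blanchard}
Let $f:X\ra Z$ be a smooth morphism between smooth projective varieties, with connected fibers. Suppose that $\omega_X$ is ample and that the closed fibers have no non-zero global vector fields. Then $f_*:\Aut^0_{X/k}\ra\Aut^0_{Z/k}$ is a closed embedding.
\end{lemma}

\proof
The kernel is infinitesimal by \cite{ML}. Its Lie algebra is $H^0(X,\Theta_{X/Z})=0$, so it is trivial.
\qed

\begin{lemma}
\label{lem:curves}
Let $f:X\ra\PP^1$ be a smooth proper morphism of relative dimension one, and $e<0$. Then no positive power of $\omega_{X/\PP^1}\otimes f^*\O(e)$ has a non-zero section.
\end{lemma}

\proof
As $\PP^1$ is simply connected, we may assume that the fibers are connected, of genus $g$. For $g=0$ the sheaf has negative degree on the fibers. For $g=1$ we have $\omega_{X/\PP^1}=f^*\lambda$, and the discriminant of the Jacobian fibration trivializes $\lambda^{\otimes 12}$. For $g\geq 2$ the family is isotrivial by \cite{Szpiro}, Theorem 3.3, and hence a product $C\times\PP^1$. Then the sheaf has degree $e$ on each $\{c\}\times\PP^1$.
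\qed

\begin{lemma}
\label{lem:deformation}
Let $Y\ra\PP^1$ be smooth and projective, and $t\in\PP^1$ a closed point such that $H^0(Y_t,\Theta_{Y_t/k})=0$ and the Kodaira--Spencer class at $t$ is non-zero. Let $R$ be a finite local $k$-algebra and $\tau:\Spec(R)\ra\PP^1$ a morphism supported at $t$. If the induced deformation of $Y_t$ is trivial, then $\tau$ factors over the reduced point $t$.
\end{lemma}

\proof
Since $Y_t$ has no vector fields, its deformation functor is pro-represented by a complete local ring $\Lambda$ (see \cite{Schlessinger}). The classifying map $\Lambda\ra\O^\wedge_{\PP^1,t}$ is surjective, because the Kodaira--Spencer class is non-zero. So $\tau$ is determined by the deformation it induces.
\qed

\section{The inertia map for simple Lie algebras}
\label{sec:inertia}

Let $H$ be a simple algebraic group of adjoint type, $\lieh=\Lie(H)$ and $r=r(H)$. \emph{In this section we assume $p\nmid 2n$ if $H=\PGL_n$, and $p\geq 7$ otherwise.} Then $\lieh$ is simple, and $[\lieh_\alpha,\lieh_\beta]=\lieh_{\alpha+\beta}$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots. Note that $\dim(\lieh)>2r$.

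A parabolic subgroup $P$ with $\dim(H/P)=r$ is maximal. The corresponding fundamental coweight defines a grading
$$
\lieh=\bigoplus_{|i|\leq e}\lieh(i),\qquad \liep=\Lie(P)=\bigoplus_{i\geq 0}\lieh(i),
$$
and an element $z\in\lieh(0)$ that acts on $\lieh(i)$ as multiplication by $i$. Here $e$ is the coefficient of the corresponding simple root in the highest root. We have $e=1$ in type $A$, $e\leq 2$ in types $B,C,D$, and $e\leq 3$ in type $G_2$. In types $F_4,E_6,E_7,E_8$ one has $r=15,16,27,57$ and $e=2,1,1,2$, respectively. Thus $2e<p$ in all cases.

\begin{proposition}
\label{prop:subalgebras}
Every proper Lie subalgebra of $\lieh$ has codimension at least $r$. The scheme $\Sigma$ of subalgebras of codimension $r$ is a disjoint union of $r$-dimensional flag varieties $H/P$.
\end{proposition}

\proof
Let $\liea$ be a subalgebra of codimension $0<c\leq r$. The closure of its orbit in the Grassmann variety contains a subalgebra $\liea'$ that is stable under a Borel subgroup $B$. With $\lieb=\Lie(B)$, the sum $\liep=\liea'+\lieb$ is a $B$-stable subalgebra having $\liea'$ as an ideal. Since $\lieh$ is simple, $\liep\neq\lieh$. The roots occurring in $\liep$ form a closed set containing all positive roots, so $\liep=\Lie(P)$ for a proper parabolic subgroup $P$. It follows that $c=r$ and $\liea'=\liep$.

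The tangent space of $\Sigma$ at $\liep$ consists of the linear maps $\varphi:\liep\ra\lieh/\liep$ with
$$
\varphi([x,y])=[x,\varphi(y)]-[y,\varphi(x)].
$$
If $\varphi(z)=0$, then $\varphi$ commutes with the action of $z$. The eigenvalues of $z$ are among $0,\ldots,e$ on $\liep$, and among $-e,\ldots,-1$ on $\lieh/\liep$. These sets are disjoint modulo $p$, so $\varphi=0$. Hence the tangent space has dimension at most $r$.

The orbit map $H/P\ra\Sigma$ is injective on points, because $P$ is maximal. Its derivative sends $v\in\lieh/\liep$ to $x\mapsto[v,x]$, and evaluation at $x=z$ shows that this is injective. So the orbit map is a closed embedding, and by the bound on tangent spaces it is also open. The orbit closure of $\liea$ meets this open orbit, which therefore contains $\liea$.
\qed

\medskip
Suppose $\lieh$ acts non-trivially by vector fields on a smooth variety $X$. For a closed point $x$, the elements of $\lieh$ that vanish at $x$ form a subalgebra $\lieh_x$. Thus either $x$ is fixed, or $\lieh_x$ has codimension at least $r$. In particular $\dim(X)\geq r$. Applying this to projective spaces, we see that non-trivial representations of $\lieh$ have dimension at least $r+1$.

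\begin{theorem}
\label{thm:bound}
Let $X$ be a smooth proper variety with a non-zero pluricanonical form. If there is a non-zero homomorphism of Lie algebras $\lieh\ra H^0(X,\Theta_{X/k})$, then $\dim(X)\geq r+2$.
\end{theorem}

\proof
The homomorphism is injective. Assume $\dim(X)\leq r+1$.

First suppose that $\lieh$ spans the tangent space at some point. A wedge product of vector fields then gives a non-zero section of $\omega_X^{\otimes-1}$. It has no zeros, because some power of $\omega_X$ has a non-zero section. So $\Theta_{X/k}$ is free and $\dim(\lieh)\leq\dim(X)\leq r+1$, which is absurd. Consequently $\dim(X)=r+1$, and $\lieh_x$ has codimension $r$ at every point that is not fixed.

Next, let $x$ be a fixed point, with maximal ideal $\mathfrak{m}$ and tangent space $U$. If $\lieh$ acted trivially on $U$, it would act nilpotently on each $\O_{X,x}/\mathfrak{m}^i$. Being perfect, it would then act trivially on these rings, and hence on $X$. So $U$ is a non-trivial representation of dimension $r+1$. It is irreducible, since otherwise all composition factors would be trivial and the action on $U$ would be nilpotent. The scheme of fixed points has tangent space $U^{\lieh}=0$ at $x$, so there are only finitely many fixed points. The action lifts to their blowing-up. It has no fixed points on the exceptional divisors $\PP(U)$, as $U$ has no stable line. We may therefore assume that there are no fixed points on $X$.

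Now $\lieh\otimes\O_X\ra\Theta_{X/k}$ has constant rank $r$, and its kernel $\shN$ is a subbundle with fibers $\lieh_x$. By Proposition \ref{prop:subalgebras} it defines the \emph{inertia map}
$$
f:X\lra H/P,\qquad x\longmapsto\lieh_x
$$
to an $r$-dimensional flag variety. Let $v\in\lieh$, and let $\sum g_iv_i$ be a local section of $\shN$, with $v_i\in\lieh$ and $g_i\in\O_X$. Taking the bracket with $v$ shows that $\sum v(g_i)v_i+\sum g_i[v,v_i]$ lies in $\shN$. So $df$ sends the value of $v$ at $x$ to the tangent vector $s\mapsto-[v,s]$ in $\operatorname{Hom}(\lieh_x,\lieh/\lieh_x)$. These vectors span the tangent space of $H/P$. Hence $f$ is smooth of relative dimension one.

Choose a point $x$ where the given pluricanonical form does not vanish. There is a projective line $L\subset H/P$ through $f(x)$, and $\omega_{H/P}$ has negative degree on $L$. Restricting the form to $f^{-1}(L)$ contradicts Lemma \ref{lem:curves}.
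\qed

\section{Tango frames}
\label{sec:frames}

Let $V$ be a smooth projective variety of dimension $d\geq 2$.

\begin{definition}
A \emph{Tango frame} on $V$ consists of rational functions $a_1,\ldots,a_d$ and a divisor $D$ such that
$$
\Omega^1_{V/k}=\O_V(pD)\,da_1\oplus\ldots\oplus\O_V(pD)\,da_d
$$
inside the sheaf of rational $1$-forms. We call it \emph{ample} if $\shL=\O_V(pD)$ is ample.
\end{definition}

For curves, the corresponding condition $\dv(da)=pD$ is the one used by Tango \cite{Tango} and Raynaud \cite{Raynaud}. Other extensions of it to higher dimensions appear in the work of Mukai \cite{Mukai} and Wakabayashi \cite{Wakabayashi}.

Fix a Tango frame, and let $g$ be a local equation for $D$. The regular forms $g^{-p}da_i=d(g^{-p}a_i)$ are killed by the Cartier operator, hence are locally exact. So $V$ is covered by affine open sets $U$ with \'etale coordinates
\begin{equation}
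\label{eq:coordinates}
u_i=g^{-p}a_i-h_i^p,\qquad h_i\in k(V),\quad 1\leq i\leq d.
\end{equation}
The derivations $\partial_i=\partial/\partial a_i$ satisfy $g^p\partial_i=\partial/\partial u_i$, and $\Theta_{V/k}=\bigoplus\shL^{\otimes-1}\partial_i$.

Put $T=\PP^{d-1}$, and consider the subbundle
$$
\shF=\shL^{\otimes-1}\boxtimes\O_T(-1)\subset\Theta_{V\times T/T}
$$
that has direction $\sum t_i\partial_i$ over $(t_1:\ldots:t_d)$. Let $Y$ be the ringed space with the same underlying space as $V\times T$, whose structure sheaf consists of the functions annihilated by $\shF$. The following is a relative case of the standard theory of quotients by foliations \cite{Ekedahl}. We include the short computation.

\begin{proposition}
\label{prop:quotient}
The relative Frobenius map factors into finite homeomorphisms $V\times T\stackrel{\pi}{\ra}Y\ra V^{(p)}\times T$, and $Y\ra T$ is smooth and projective. There is a canonical exact sequence
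\begin{equation}
\label{eq:tangent}
0\lra\Theta_{V\times T/T}/\shF\lra\pi^*\Theta_{Y/T}\lra\shF^{\otimes p}\lra 0,
\end{equation}
and $\pi^*\omega_{Y/T}=\shL^{\otimes(d+p-1)}\boxtimes\O_T(p-1)$.
\end{proposition}

\proof
We work over the chart $t_1=1$, with coordinates $t=(t_2,\ldots,t_d)$, and over $U=\Spec(R)$ as above. Put $v_i=u_i-t_iu_1$ for $i\geq 2$. In the relative coordinates $u_1,v_2,\ldots,v_d$, the sheaf $\shF$ is generated by $\partial/\partial u_1$. Since $R$ is \'etale over $k[u]=k[u_1,\ldots,u_d]$, we have $R=R^p\otimes_{k[u^p]}k[u]$. Therefore the coordinate ring of $Y$ is
$$
R^p[t]\otimes_{k[t,u^p]}k[t,u_1^p,v_2,\ldots,v_d].
$$
It is finite over $R^p[t]$ and \'etale over the polynomial ring $k[t,u_1^p,v_2,\ldots,v_d]$. This proves the first assertion. It also shows that the closed fibers of $Y$ are the quotients of $V$ by the corresponding fibers of $\shF$.

The forms $d(u_1^p),dv_2,\ldots,dv_d$ are a basis of $\Omega^1_{Y/T}$. The map $\pi^*\Omega^1_{Y/T}\ra\Omega^1_{V\times T/T}$ kills $d(u_1^p)$, and sends the $dv_i$ to a basis of the annihilator $\shF^\perp$. On the other hand, $Y\ra V^{(p)}\times T$ induces a map to $\pi^*\Omega^1_{Y/T}$ from the absolute Frobenius pullback of $\Omega^1_{V\times T/T}$. It sends $1\otimes du_1$ to $d(u_1^p)$, and $1\otimes dv_i$ to $d(v_i^p)=0$. Together these give an exact sequence
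$$
0\lra\shF^{\otimes-p}\lra\pi^*\Omega^1_{Y/T}\lra\shF^\perp\lra 0,
$$
whose dual is \eqref{eq:tangent}. Taking determinants yields $\pi^*\omega_{Y/T}=\pr_1^*\omega_V\otimes\shF^{\otimes(1-p)}$, and $\omega_V=\shL^{\otimes d}$.
\qed

\begin{proposition}
\label{prop:kodaira spencer}
Suppose that $d=2$ and that the Tango frame is ample. Then $\omega_{Y/\PP^1}$ is ample. At each closed point $t\in\PP^1$, we have $H^0(Y_t,\Theta_{Y_t/k})=0$ and the Kodaira--Spencer class is non-zero.
\end{proposition}

\proof
The sheaf $\omega_{Y/\PP^1}$ is ample because its pullback under the finite surjection $\pi$ is ample. By \eqref{eq:tangent}, the pullback of $\Theta_{Y_t/k}$ to $V$ is an extension of $\shL^{\otimes-p}$ by $\shL^{\otimes-1}$, which has no non-zero section.

For the last assertion we make a linear change of $a_1,a_2$, so that the point in question is $(1:0)$. Write $t$ for the coordinate $t_2/t_1$, and $Y_0$ for the fiber. If the Kodaira--Spencer class vanishes, there is a $k$-derivation $\xi:\O_Y\ra\O_{Y_0}$ with $\xi(t)=1$. We regard $\O_{Y_0}$ as a subsheaf of $\O_V$. The restriction of $\xi$ to $\O_V^p$ is then a global section of
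$$
F^*\Theta_{V^{(p)}/k}=\shL^{\otimes-p}\oplus\shL^{\otimes-p},
$$
and therefore vanishes.

The local ring of $Y$ at the generic point of $Y_0$ contains $k(V)^p$, $t$ and $b=a_2-ta_1$. By \eqref{eq:coordinates}, the regular function $v=u_2-tu_1$ equals $g^{-p}b-h_2^p+th_1^p$. Hence $\xi(v)=g^{-p}\xi(b)+h_1^p$, and
$$
g^{-p}\bigl(a_1+\xi(b)\bigr)=u_1+\xi(v)
$$
is regular on $U$. As this holds for every $U$, the rational function $a_1+\xi(b)$ lies in $H^0(V,\O_V(-pD))=0$. Thus $a_1=-\xi(b)$ belongs to $k(Y_0)$. But $\partial_1$ annihilates this field, whereas $\partial_1(a_1)=1$.
\qed

\section{Hermitian curves and Kummer coverings}
\label{sec:hermitian}

The following existence result is the core of the paper:

\begin{theorem}
\label{thm:surface}
In every characteristic $p>0$ there is a smooth projective surface $S$ with an ample Tango frame. In particular $\Omega^1_{S/k}\simeq\shL\oplus\shL$ with $\shL$ ample.
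\end{theorem}

The proof occupies this section. Fix a power $q\geq 3$ of $p$, and put $l=q-1$. Consider the smooth \emph{Hermitian curve}
$$
C:\quad x_0^{q+1}+x_1^{q+1}+x_2^{q+1}=0,
$$
and the morphism $\Phi:C\ra C$ that raises the coordinates to the power $q^2$. Write $(x,y)$ for points of $C\times C$. On this surface we have the diagonal $\Delta$, the divisors $H_1=\{x_0=0\}$ and $H_2=\{y_0=0\}$, and the two graphs
$$
\Gamma_1=\{x=\Phi(y)\}\qquad\text{and}\qquad\Gamma_2=\{y=\Phi(x)\}.
$$
We normalize $x_0=y_0=1$, and define rational functions and a divisor by
$$
A_1=1+x_1y_1^q+x_2y_2^q,\qquad A_2=1+x_1^qy_1+x_2^qy_2,\qquad N=H_1+H_2-\Delta.
$$
The next lemma rests on the classical description of the tangent lines to $C$.

\begin{lemma}
\label{lem:divisors}
The divisor $N$ is ample, and $\dv(A_i)=\Gamma_i+lH_i-qN$ for $i=1,2$.
\end{lemma}

\proof
The three minors $x_iy_j-x_jy_i$ cut out $\Delta$ as a scheme, so they generate $\O(N)$. The resulting morphism to the dual plane sends $(x,y)$ to the secant or tangent line through $x$ and $y$. It is finite, hence $N$ is ample.

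The bihomogeneous form $\sum x_iy_i^q$ vanishes along $\Gamma_1$, because $\sum y_i^{q^2+q}=0$. It vanishes along $\Delta$ to order at least $q$, because
$$
A_1=x_1(y_1-x_1)^q+x_2(y_2-x_2)^q.
$$
After removing $\Gamma_1+q\Delta$ from its zero divisor, we are left with an effective divisor. This has degree $(q+1)-1-q=0$ on the curves $C\times\{y\}$, and degree $q(q+1)-q^2-q=0$ on the curves $\{x\}\times C$. So it is zero, and
$$
\dv(A_1)=\Gamma_1+q\Delta-H_1-qH_2=\Gamma_1+lH_1-qN.
$$
The formula for $A_2$ follows by symmetry.
\qed

\begin{lemma}
\label{lem:etale}
There is a connected finite \'etale covering $\tilde C\ra C$ such that $\O(N)$ becomes divisible by $l$ in $\Pic(\tilde C\times\tilde C)$.
\end{lemma}

\proof
Take the maximal abelian \'etale covering of exponent dividing $l$. Its degree is a multiple of $l$, so pullback annihilates both $H^1(C,\ZZ/l\ZZ)$ and $H^2(C,\ZZ/l\ZZ)$. These $\ZZ/l\ZZ$-modules are free. By the K\"unneth Formula, pullback also annihilates $H^2(C\times C,\mu_l)$. The assertion now follows from the Kummer sequence on $\tilde C\times\tilde C$.
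\qed

\medskip
From now on we denote pullbacks of divisors and functions by the same letters. Choose a divisor $Q$ and a rational function $\psi$ on $\tilde C\times\tilde C$ with $N=lQ+\dv(\psi)$. Then $Q$ is ample, and Lemma \ref{lem:divisors} gives
\begin{equation}
\label{eq:branch}
\dv(A_i\psi^q)=\Gamma_i+l(H_i-qQ).
\end{equation}
Let $S$ be the normalization of $\tilde C\times\tilde C$ in the field obtained by adjoining elements $a_1,a_2$ with
\begin{equation}
\label{eq:kummer}
a_1^l=A_1\psi^q\qquad\text{and}\qquad a_2^l=A_2\psi^q.
\end{equation}
Write $\pr_i:S\ra C$ for the two projections.

\begin{lemma}
\label{lem:splitting}
The surface $S$ is smooth, the divisor $\Gamma_i$ becomes $lR_i$ for a smooth divisor $R_i\subset S$, and
$$
\Omega^1_{S/k}=\shL_1\oplus\shL_2,\qquad\text{where}\quad\shL_i=(\pr_1,\pr_2)^*(\omega_i)\otimes\O_S\bigl((q-2)R_i\bigr)
$$
and $\omega_i\subset\Omega^1_{C\times C/k}$ is the canonical sheaf of the $i$-th factor.
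\end{lemma}

\proof
Near a point of $\Gamma_1$, this curve has the local equation $s_1=s(x)-s(\Phi(y))$, for a uniformizer $s$ on $C$. Since $\Phi$ has zero differential, $ds_1=ds(x)$ generates $\omega_1$. The same applies to $\Gamma_2$ and $\omega_2$. So at each closed point of $\tilde C\times\tilde C$ there are local parameters $s_1,s_2$ such that $ds_i$ generates $\omega_i$, and $s_i$ defines $\Gamma_i$ whenever the point lies on $\Gamma_i$.

Recall that $l$ is prime to $p$. By \eqref{eq:branch}, the complete local rings of $S$ over this point are $k[[\alpha_1,\alpha_2]]$, where $\alpha_i^l=s_i$ if the point lies on $\Gamma_i$, and $\alpha_i=s_i$ otherwise. In the first case $ds_i=l\alpha_i^{q-2}d\alpha_i$. In both cases $d\alpha_i$ generates $\shL_i$.
\qed

\medskip\noindent
\emph{Proof of Theorem \ref{thm:surface}.}
On the plane curve $C$, the form $dx_1/x_2^q=-dx_2/x_1^q$ has as divisor $q-2$ times the line at infinity. Let $\theta_1=dx_1/x_2^q$ and $\theta_2=dy_1/y_2^q$ be its two pullbacks to $S$. As a rational section of $\shL_i$, the form $\theta_i$ has divisor $(q-2)(H_i+R_i)$.

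With the non-zero function $w=x_2y_1-x_1y_2$ we compute
$$
dA_1=y_1^q\,dx_1+y_2^q\,dx_2=w^q\theta_1,\qquad dA_2=x_1^q\,dy_1+x_2^q\,dy_2=-w^q\theta_2.
$$
Differentiating \eqref{eq:kummer} and using $l=-1$ in $k$, we get
$$
da_i=\pm(w\psi)^q\,a_i^{-(q-2)}\,\theta_i.
$$
So $da_i$ is a rational section of $\shL_i$. From \eqref{eq:branch} we have $\dv(a_i)=R_i+H_i-qQ$. The divisor of the section $da_i$ is therefore
\begin{multline*}
q\dv(w\psi)-(q-2)(R_i+H_i-qQ)+(q-2)(H_i+R_i)\\
=q\bigl(\dv(w\psi)+(q-2)Q\bigr).
\end{multline*}
The right-hand side does not depend on $i$, and has the form $pD$ for a divisor $D$. Thus $\shL_i=\O_S(pD)\,da_i$, and $(a_1,a_2,D)$ is a Tango frame by Lemma \ref{lem:splitting}. It is ample, because $pD$ is linearly equivalent to $q(q-2)Q$ and $S\ra\tilde C\times\tilde C$ is finite.
\qed

\section{Threefolds of general type}
\label{sec:threefolds}

Applying Propositions \ref{prop:quotient} and \ref{prop:kodaira spencer} to the surface $S$, we obtain:

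\begin{theorem}
\label{thm:pencil}
In every characteristic $p>0$ there is a smooth projective morphism $Y\ra\PP^1$ with connected two-dimensional fibers such that $\omega_{Y/\PP^1}$ is ample, no closed fiber has a non-zero global vector field, and the Kodaira--Spencer map is injective at every closed point.
\end{theorem}

We keep this family fixed for the rest of the paper. Its base-change along any finite map $E\ra\PP^1$ from an elliptic curve is a smooth threefold with ample canonical sheaf that carries a $1$-form without zeros. So the theorem of Popa and Schnell \cite{PS}, that $1$-forms on smooth complex projective varieties of general type have zeros, has no analogue in any positive characteristic.

\begin{theorem}
\label{thm:threefolds}
For all $p>0$, $n\geq 3$ and $m\geq 1$ there is a smooth projective variety $X$ of dimension $n$ with $\omega_X$ ample and $\Aut^0_{X/k}=\PGL_2[F^m]$. The action has no fixed points.
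\end{theorem}

\proof
By Lemma \ref{lem:blanchard}, taking the product with a curve of genus at least two does not change $\Aut^0$. So it suffices to treat $n=3$. Choose a separable map $\sigma:\PP^1\ra\PP^1$ of degree two, put $\varphi=\sigma\circ F^m$, and form the base-change
$$
f:X=Y\times_{\PP^1}(\PP^1,\varphi)\lra\PP^1.
$$
This morphism is smooth, so $X$ is a smooth projective threefold. Under the finite surjection $S\times\PP^1\ra X$, the sheaf $\omega_X=\omega_{X/\PP^1}\otimes f^*\omega_{\PP^1}$ pulls back to
$$
\shL^{\otimes(p+1)}\boxtimes\O_{\PP^1}\bigl(2p^m(p-1)-2\bigr),
$$
by Proposition \ref{prop:quotient}. Hence $\omega_X$ is ample.

The map $\varphi$ is invariant under $\PGL_2[F^m]$, so this group scheme acts on $X$ through the second factor. It has no fixed points on $X$, since it has none on $\PP^1$. With $G=\Aut^0_{X/k}$, Lemma \ref{lem:blanchard} gives inclusions
$$
\PGL_2[F^m]\subset G\subset\PGL_2.
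$$

It remains to see that $G$ is killed by $F^m$. Let $t\in\PP^1$ be a closed point such that $\sigma$ is \'etale at $F^m(t)$, and let $o:G\ra\PP^1$ be its orbit map. The action identifies $G\times X_t$ with the pullback of $X$ along $o$. So the deformation of $Y_{\varphi(t)}$ induced by $\varphi\circ o$ is trivial. By Lemma \ref{lem:deformation} the map $\varphi\circ o$ is constant, and then so is $F^m\circ o$. In other words, the image of $G$ under $F^m:\PGL_2\ra\PGL_2$ fixes the point $F^m(t)$. This holds for infinitely many $t$, and the common stabilizer of three distinct points is trivial.
\qed

\begin{corollary}
\label{cor:dimensions}
Suppose $p\geq 3$. There is a smooth proper $n$-fold of general type with a faithful $\liesl_2$-triple if and only if $n\geq 3$. In this case one can arrange that $\omega_X$ is ample and $H^0(X,\Theta_{X/k})=\liesl_2(k)$.
\end{corollary}

\proof
Combine Theorem \ref{thm:bound} for $H=\PGL_2$ with Theorem \ref{thm:threefolds}.
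\qed

\section{Arbitrary finite group schemes}
\label{sec:finite}

To handle other group schemes we need families over projective spaces of any dimension. We obtain them by combining $Y\ra\PP^1$ with the Moret-Bailly families of \cite{RS}.

\begin{proposition}
\label{prop:projective space}
For each $d\geq 1$ there is a smooth projective morphism $W\ra\PP^d$ with connected fibers of dimension $3d+4$, such that $\omega_{W/\PP^d}$ is ample and no closed fiber has a non-zero global vector field.
\end{proposition}

\proof
Let $E$ be a supersingular elliptic curve. Its invariant differential is killed by the Cartier operator, hence is the differential of a rational function. So $A=E^{d+1}$ has a Tango frame with $D=0$. Proposition \ref{prop:quotient} yields a smooth family $B\ra\PP^d$ and finite $\PP^d$-morphisms
$$
A\times\PP^d\stackrel{\pi}{\lra}B\lra A^{(p)}\times\PP^d.
$$
The sheaf $\omega_{B/\PP^d}$ is numerically equivalent to the pullback of $\O_{\PP^d}(p-1)$.

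Let $\gamma$ be an automorphism of the elliptic curve $E$, of order $\ell=2$ if $p$ is odd, and of order $\ell=3$ if $p=2$. It acts on the vector fields of $E$ by a primitive $\ell$-th root of unity $\zeta$. The diagonal action on $A$ preserves $\shF$, and thus descends to $B$. The quotient map $E^{(p)}\ra E^{(p)}/\langle\gamma\rangle=\PP^1$ gives a $\gamma$-invariant morphism $B\ra(\PP^1)^{d+1}$, and we put
$$
B'=B\times_{(\PP^1)^{d+1}}Y^{d+1}.
$$
Then $\gamma$ acts on $B'$, and $B'\ra\PP^d$ is smooth with connected fibers of dimension $3d+3$. The morphism $B'\ra\PP^d\times Y^{d+1}$ is finite, and $\omega_{B'/\PP^d}$ is numerically equivalent to the pullback of
$$
\O_{\PP^d}(p-1)\boxtimes\omega_{Y/\PP^1}\boxtimes\ldots\boxtimes\omega_{Y/\PP^1}.
$$
So it is ample.

We claim that a closed fiber $B'_t$ has no non-zero $\gamma$-invariant vector field. The fibers of $B'_t\ra B_t$ are connected and have no vector fields. This gives equivariant injections
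$$
H^0(B'_t,\Theta_{B'_t/k})\subset H^0(B_t,\Theta_{B_t/k})\subset H^0(A,\pi^*\Theta_{B_t/k}).
$$
By \eqref{eq:tangent}, the sheaf $\pi^*\Theta_{B_t/k}$ is an extension of two free sheaves, on whose global sections $\gamma$ acts by $\zeta^p$ and $\zeta$. Both scalars differ from $1$, and the claim follows.

Finally, choose a smooth projective curve $C'$ of genus at least two on which $\ZZ/\ell\ZZ$ acts freely. The quotient $W=(B'\times C')/\langle\gamma\rangle$ by the free diagonal action has all the required properties.
\qed

\begin{theorem}
\label{thm:covering}
Let $Z$ be a smooth projective variety of dimension $d\geq 1$, with an action of a finite group scheme $G$. Then there is a smooth projective $G$-variety $X$ of dimension $4d+4$ with $\omega_X$ ample, and a smooth equivariant morphism $X\ra Z$ with connected fibers, for which $\Aut^0_{X/k}\ra\Aut^0_{Z/k}$ is a closed embedding.
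\end{theorem}

\proof
The quotient $Z/G$ is projective, so there is a finite $G$-invariant morphism $\varphi:Z\ra\PP^d$. Take $W\ra\PP^d$ from Proposition \ref{prop:projective space}, and choose $e\geq 1$ such that $\omega_{W/\PP^d}^{\otimes e}\otimes\O_{\PP^d}(-1)$ is ample on $W$. After composing $\varphi$ with a high power of Frobenius, we may assume that $\omega_Z^{\otimes e}\otimes\varphi^*\O_{\PP^d}(1)$ is ample on $Z$.

Put $X=W\times_{\PP^d}Z$, with $G$ acting on the second factor. Then $\omega_X^{\otimes e}$ is the tensor product of the pullbacks of these two sheaves. The first pullback is ample because $X\ra W$ is finite, and the second is nef. So $\omega_X$ is ample, and Lemma \ref{lem:blanchard} applies.
\qed

\begin{corollary}
\label{cor:realization}
Every finite group scheme $G$ acts faithfully on a smooth projective variety $X$ with $\omega_X$ ample and $\Aut^0_{X/k}=G^0$. Every finite-dimensional restricted Lie algebra is isomorphic to $H^0(X,\Theta_{X/k})$ for such a variety.
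\end{corollary}

\proof
By \cite{Florence}, Theorem 2.1, each affine group scheme of finite type, reduced or not, is isomorphic to $\Aut_{Z/k}$ for a smooth blowing-up $Z$ of some projective space. Choose such a $Z$ for $G$, and apply Theorem \ref{thm:covering}. The action on $X$ is faithful, and $G^0\subset\Aut^0_{X/k}\subset\Aut^0_{Z/k}=G^0$. For the second statement, take for $G$ the height-one group scheme attached to the restricted Lie algebra.
\qed

\medskip
Two further instances of Theorem \ref{thm:covering} give the upper bounds mentioned in the introduction. For $H$ as in Section \ref{sec:inertia}, take a flag variety $Z$ of dimension $r(H)$. Together with Theorem \ref{thm:bound}, this shows that the smallest dimension $n$ of a smooth proper variety of general type with a faithful $H[F]$-action satisfies
$$
r(H)+2\leq n\leq 4r(H)+4.
$$
For $p=2$, take $Z=\PP^2$ with the faithful action given by the block embedding $\SL_2\subset\PGL_3$. After forming products with curves, we obtain faithful $\liesl_2$-triples on smooth canonically polarized $n$-folds for all $n\geq 12$.

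\end{document}
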